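\documentclass{amsart}
\usepackage{amssymb}

\title{Sparse Ideals with Unbounded Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
Caviglia and Kummini showed that an ideal whose generators have $N$ terms in
all can have projective dimension $2^{N/2}$, and they asked for an upper
bound in terms of $N$. We show that there is none. Over every field,
homogeneous ideals generated by two monomials and one trinomial have
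arbitrarily large projective dimension. This is sharp: for $N \leq 4$ the
projective dimension is at most $N$. Ideals generated by three binomials also
have arbitrarily large projective dimension, which answers a question of
Huneke and Raicu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is a field, $R$ is a polynomial ring over $k$ whose number of
variables is not fixed in advance, and $I \subset R$ is a homogeneous ideal.
We are interested in which features of the generators of $I$ control the
projective dimension $\pd R/I$.

The number of generators does not. Two generators give $\pd R/I \leq 2$, but
there is no bound for three, by work of Burch~\cite{Burch}, Kohn~\cite{Kohn}
and Bruns~\cite{Bruns}. The number and the degrees together do give a bound.
This was Stillman's question, settled by Ananyan and Hochster~\cite{AH};
see~\cite{CLM} for explicit upper bounds and~\cite{McC, BMNSSS} for lower
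bounds. In the examples of the last two papers, the number of terms of the
generators grows with the projective dimension.

The monomials that occur in a minimal generating set of $I$ form a
\emph{monomial support} of $I$. Unless we say otherwise, its \emph{size} $N$
is counted with multiplicity, so that $N$ is the total number of terms of the
generators. For monomial ideals, the Taylor
resolution~\cite[Ex.~17.11]{Eis} gives $\pd R/I \leq N$, and Huneke asked
whether this inequality always holds. Caviglia and Kummini~\cite{CK}
disproved it with ideals for which $\pd R/I = 2^{N/2}$. They asked for a good
upper bound in terms of $N$~\cite[Question~1]{CK}, and pointed out that no
bound was known to exist. To our knowledge the question has remained open. We
answer it for all $N$ and all $k$.

\begin{thm}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item[(a)] For every $n$ there is a homogeneous ideal $I$, minimally
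generated by two monomials and one trinomial, such that $R/I$ has an
associated prime of height at least $n$. In particular, $I$ has a monomial
support of size $5$ and $\pd R/I \geq n$.
\item[(b)] If $I$ has a monomial support of size $N \leq 4$, then
$\pd R/I \leq N$.
\end{enumerate}
\end{thm}

The ideals of~\cite{CK} are generated by monomials and binomials, and one
might still hope for a bound within that class. Huneke and
Raicu~\cite[Sec.~1, Exercise~14]{HR} asked whether the projective dimension
of a binomial ideal is bounded in terms of its number of generators. This is
so for lattice ideals: Peeva and Sturmfels~\cite{PS} proved that
$\pd R/I \leq 2^c - 1$ for a lattice ideal of codimension $c$. In general it
fails in the first possible case.

\begin{thm}\label{thm:binomial}
Let $k$ be any field. For every $n$ there is a homogeneous ideal $I$,
generated by three differences of monomials, with $\pd R/I \geq n$.
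\end{thm}

All our constructions describe a graded piece of $I$ by lattice points in
plane polygons, as is done for lattice ideals in~\cite{PS}. The variables
correspond to the sides of the polygons, and multiplication by a variable
moves a side outwards. Adding sides does not add terms to the generators, so
the task is to make many sides matter at once. In Sec.~\ref{sec:main} we give
an explicit family proving Theorem~\ref{thm:main}(a) in characteristic zero;
as in~\cite{CK}, we exhibit a monomial in the socle of $R/I$. Positive
characteristic needs different polygons and is treated in
Sec.~\ref{sec:charp}. Theorem~\ref{thm:binomial} is proved in
Sec.~\ref{sec:binomial}, and Theorem~\ref{thm:main}(b) in
Sec.~\ref{sec:small}.

One may prefer to count each monomial of a support only once. With that
convention, Huneke's inequality holds for up to three monomials, since then
$I$ is a monomial ideal or has at most two generators. It fails for four
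(Example~\ref{ex:four}), and by Theorem~\ref{thm:main} there is no bound at
all for five. This leaves one case, which we have not been able to decide.

\begin{question}
Is $\pd R/I$ bounded when the generators of $I$ are linear combinations of
the same four monomials?
\end{question}

\section{Main Example}\label{sec:main}

Fix $n \geq 2$ and put
\[
a = n^3+n^2+1, \qquad e = \binom{n+1}{3}+n+1, \qquad B = a(e+1)+1.
\]
Let $R = k[w,y,x_0,\dots,x_n]$, and let $I$ be generated by the three forms
\begin{gather*}
f_1 = y^{a+n+1} - y^a x_0 \cdots x_n - w \prod_{j=0}^n x_j^{n^2+n+1-2j}, \\
f_2 = y^B \prod_{j=0}^n x_j^{B-j^2}, \qquad f_3 = w^{e+1}.
\end{gather*}

\begin{propn}\label{prop:zero}
If $\charact k = 0$, then $\depth R/I = 0$.
\end{propn}

We first set up a description of graded pieces that will also be used in the
next two sections. Let $\Lambda = k[X^{\pm1},Z^{\pm1}]$. For
$u=(i,t) \in \ZZ^2$ write $[u] = X^iZ^t$, and for $Q \subseteq \ZZ^2$ write
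$kQ$ for the span of the $[u]$ with $u \in Q$. Consider any polynomial ring
$R$ in $m$ variables, with Laurent monomials written $x^c$, $c \in \ZZ^m$.
Let $A \colon \ZZ^2 \to \ZZ^m$ be an injective linear map whose coordinates
have sum zero. We identify $[u]$ with $x^{Au}$, which has degree zero.
Suppose that $I$ is generated by polynomials $f_\nu = x^{c_\nu}F_\nu$ with
$F_\nu \in \Lambda$. These are forms, and they are also homogeneous for the
grading of $R$ by $\ZZ^m/A\ZZ^2$. For $b \in \ZZ^m$ put
\[
V_b = \{G \in \Lambda : x^bG \in I\},
\]
so that $x^bV_b$ is the piece of $I$ of degree $b+A\ZZ^2$. The monomial
multiples of $f_\nu$ in this degree are the elements
$x^{Au+b-c_\nu}f_\nu = x^b[u]F_\nu$ with $Au+b \geq c_\nu$ coordinatewise.
Hence
\begin{equation}\label{eqn:piece}
V_b = \sum_\nu \operatorname{span}_k \{ [u]F_\nu : Au+b \geq c_\nu \}.
\end{equation}

Our trinomials come from $Z-1-X$. For any $e \geq 0$, let
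\[
\pi_e \colon k[X,Z^{\pm1}] \longrightarrow k[X]/(X^{e+1})
\]
be the $k[X]$-algebra map that sends $Z$ to $1+X$.

\begin{lemma}\label{lem:box}
Let $\Pi = \{(i,t) : 0 \leq i \leq e+1,\ t_0 \leq t \leq t_1\}$. Over any
field, the kernel of $\pi_e$ on $k\Pi$ is spanned by the elements
\[
X^iZ^t(Z-1-X) \quad (0 \leq i \leq e,\ t_0 \leq t < t_1), \qquad
X^{e+1}Z^t \quad (t_0 \leq t \leq t_1).
\]
\end{lemma}

\begin{proof}
These elements lie in the kernel. Modulo their span we can lower the exponent
of $Z$ one step at a time, so the quotient of $k\Pi$ is spanned by the
$X^iZ^{t_0}$ with $0 \leq i \leq e$. Their images under $\pi_e$ are linearly
independent.
\end{proof}

The next lemma is a discrete form of the Rolle argument used in Birkhoff
interpolation; compare~\cite{AS}.

\begin{lemma}\label{lem:descartes}
Assume $\charact k = 0$. Let $T_0,\dots,T_h$ be non-empty finite intervals of
integers with $\max T_i < \min T_{i+1}$, let
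$Q = \{(i,t) : 0 \leq i \leq h,\ t \in T_i\}$, and let $c = |Q|$. Then the
elements $\pi_{c-1}([u])$, $u \in Q$, form a basis of $k[X]/(X^c)$.
\end{lemma}

\begin{proof}
The assertion is that a certain integer matrix is non-singular, so we may
take $k = \RR$. For $G \in \RR[Z^{\pm1}]$, let $v(G)$ be the number of
maximal runs of equal sign in the sequence of non-zero coefficients of $G$,
with $v(0)=0$. The classical step in the proof of Descartes' rule of signs
says that $v((Z-1)G) \geq v(G)+1$ for $G \neq 0$.

Let $G_0,\dots,G_h \in \RR[Z^{\pm1}]$, not all zero, be supported in disjoint
intervals that are arranged in increasing order, and let
$c_i \geq \max(1,v(G_i))$ be integers. We claim that $\sum_i (Z-1)^iG_i$
vanishes at $Z=1$ to order less than $\sum_i c_i$. The lemma follows on
taking $c_i = |T_i|$.

We induct on $\sum_i c_i$. If $G_0(1) \neq 0$, the order is zero. Otherwise
$G_0 = (Z-1)G$, where $G$ is supported in the same interval as $G_0$ and
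$v(G) \leq c_0-1$. Divide the sum by $Z-1$. If $h=0$, then $G \neq 0$ and
induction applies to $G$ with the bound $c_0-1$. If $h>0$, it applies to
$G+G_1,G_2,\dots,G_h$ with the bounds $c_0+c_1-1,c_2,\dots,c_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Define the coordinates of $A$ belonging to $w$, $y$ and $x_j$ by
\[
A_w = i, \qquad A_y = (n+1)t-ai, \qquad A_j = (n^2+n-2j)i-t.
\]
Their sum is zero, $A$ is injective, and $f_1 = y^ax_0 \cdots x_n(Z-1-X)$.
We take $F_2=F_3=1$. Let $x^b = y^{B+n}(x_0 \cdots x_n)^B$ and $g = x^bX^e$.
Then $g$ is a monomial of $R$. We show that $g \notin I$ and that every
variable multiplies $g$ into $I$.

By~\eqref{eqn:piece}, $V_b$ is spanned by the following elements, where the
conditions on $A_j$ are imposed for all $0 \leq j \leq n$:
\begin{enumerate}
\item[(i)] $[u](Z-1-X)$, where $i \geq 0$, $A_y \geq a-B-n$, $A_j \geq 1-B$;
\item[(ii)] $[u]$, where $i \geq 0$, $A_y \geq -n$, $A_j \geq -j^2$;
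\item[(iii)] $[u]$, where $i \geq e+1$, $A_y \geq -B-n$, $A_j \geq -B$.
\end{enumerate}
Let $\Pi$ be the box of Lemma~\ref{lem:box} with $t_0=-1$ and $t_1=n^3+1$. On
$\Pi$ we have $A_y \geq -n-1-ai$ and $A_j \geq -n^3-1$. By the choice of $B$,
the elements listed in that lemma occur in (i) and (iii). Thus
\begin{equation}\label{eqn:kernel}
k\Pi \cap \ker \pi_e \subseteq V_b.
\end{equation}

Let $Q$ be the set of points in (ii). In terms of $s = t-n^2i$,
\begin{equation}\label{eqn:sides}
A_y+n = (n+1)s+n-i, \qquad A_j+j^2 = i(n-i)+(i-j)^2-s.
\end{equation}
No point of $Q$ has $i>n$, since the conditions for $y$ and $x_n$ would give
$0 < s \leq n(n-i)$. It follows that
\[
Q = \{(i,t) : 0 \leq i \leq n,\ 0 \leq s \leq i(n-i)\}, \qquad |Q| = e.
\]
By Lemma~\ref{lem:descartes}, $\pi_{e-1}$ is injective on $kQ$, and so
$\pi_e(X^e) \notin \pi_e(kQ)$. Since $\pi_e$ kills the elements (i) and
(iii), we get $X^e \notin V_b$. That is, $g \notin I$.

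The monomial $wg$ is divisible by $f_3$. Let $z$ be any other variable and
write $zx^b = x^{b'}$. Passing from $b$ to $b'$ weakens the inequalities
belonging to $z$ by one. By~\eqref{eqn:sides}, the set (ii) then gains a
point $u'$: for $z=y$ take $i=0$, $s=-1$, and for $z=x_j$ take $i=j$,
$s=j(n-j)+1$. The set $Q' = Q \cup \{u'\}$ lies in $\Pi$ and has $e+1$
elements. It satisfies the hypothesis of Lemma~\ref{lem:descartes}, because
$j(n-j)+1 < n^2$. Hence $\pi_e(X^e) \in \pi_e(kQ')$. Together
with~\eqref{eqn:kernel} this gives $X^e \in V_{b'}$, that is, $zg \in I$.
\end{proof}

The Auslander--Buchsbaum formula~\cite[Theorem~19.9]{Eis} now yields:

\begin{cor}\label{cor:zero}
If $\charact k = 0$, then $\pd R/I = n+3$. \qed
\end{cor}

The three generators are minimal, since $\pd R/I > 2$. Their degrees are
$O(n^7)$, so with five terms the projective dimension already grows at least
as a fixed power of the degree.

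\section{Positive Characteristic}\label{sec:charp}

For the remaining constructions it is more convenient to prescribe the
polygons than the exponents. The following lemma, valid over any field,
allows this.

\begin{lemma}\label{lem:realize}
Let $F_1,F_2,F_3 \in \Lambda$ and $C \geq 0$. For each $\nu$, let $\LL_\nu$
be a finite list of affine functions on $\RR^2$ with integer coefficients,
such that the region where all of them are non-negative is non-empty and
bounded. Let $R$ have one variable $x_\lambda$ for each $\lambda$ in the
disjoint union of the lists, and one further variable. Then $A$, $c_\nu$ and
$b$ can be chosen so that $f_\nu = x^{c_\nu}F_\nu \in R$ and, for
$I=(f_1,f_2,f_3)$,
\[
V_{b+\delta} = \sum_\nu \operatorname{span}_k \{ [u]F_\nu :
\lambda(u)+\delta_\lambda \geq 0 \text{ for all } \lambda \in \LL_\nu \}
\]
for every integer vector $\delta$ with entries in $[-C,C]$. With $A$ fixed,
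the entries of $b$ may be taken arbitrarily large.
\end{lemma}

\begin{proof}
Let the coordinate of $A$ belonging to $x_\lambda$ be the linear part of
$\lambda$, and choose the last coordinate so that the sum is zero.
Boundedness implies that $A$ is injective. It also implies that the set
\[
U = \bigcup_\nu \{u \in \ZZ^2 : \lambda(u) \geq -C \text{ for all }
\lambda \in \LL_\nu\}
\]
is finite. Choose an integer $D$ such that all entries of $Au$ are at least
$C-D$ for $u \in U$. Let $d_\nu$ be the vector with entry $\lambda(0)$ at
each $\lambda \in \LL_\nu$ and entry $D$ elsewhere. Put $c_\nu = b-d_\nu$,
with $b$ so large that $f_\nu \in R$. In degree $b+\delta$, the condition
in~\eqref{eqn:piece} reads $Au+d_\nu+\delta \geq 0$. Its coordinates in
$\LL_\nu$ are the stated inequalities. These force $u \in U$, and so they
imply the other coordinates.
\end{proof}

For the rest of this section $\charact k = p > 0$. Lemma~\ref{lem:descartes}
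fails in this case, and we use the Frobenius map in its place. For a finite
set $T \subset \ZZ$, let $E(T)$ be the set of $X$-adic orders of the non-zero
linear combinations of the series $(1+X)^t \in k[[X]]$, $t \in T$. Note that
$E(T) \subseteq E(T')$ when $T \subseteq T'$.

\begin{lemma}\label{lem:frob}
Let $q$ be a power of $p$ and let $0 \leq e < q$.
\begin{enumerate}
\item[(a)] Whether $e \in E(T)$ depends only on the image of $T$ in
$\ZZ/q\ZZ$.
\item[(b)] Let $D_q(T) \subseteq \{0,\dots,q-1\}$ be the set of residues
modulo $q$ that are represented by two elements of $T$ incongruent modulo
$pq$. Then $q+e \in E(T)$ if and only if $e \in E(D_q(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0 \leq r < q$ and $v \in \ZZ$ we have
$(1+X)^{r+qv} \equiv (1+X)^r(1+vX^q)$ modulo $X^{2q}$. This gives (a). It
also shows that $\sum \gamma_{rv}(1+X)^{r+qv} \equiv G_0+X^qG_1$ modulo
$X^{2q}$, where
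\[
G_0 = \sum_r \Bigl(\sum_v \gamma_{rv}\Bigr)(1+X)^r, \qquad
G_1 = \sum_r \Bigl(\sum_v v\gamma_{rv}\Bigr)(1+X)^r
\]
have degree less than $q$. The order is $q+e$ exactly when $G_0=0$ and $G_1$
has order $e$. Subject to $\sum_v \gamma_{rv}=0$, the sum
$\sum_v v\gamma_{rv}$ is arbitrary if $r \in D_q(T)$, and is zero otherwise.
This proves (b).
\end{proof}

In the next lemma, $[l,r]$ denotes an interval of integers.

\begin{lemma}\label{lem:rows}
For every $n \geq 1$ there are integers $h \geq 1$, $e \geq 0$ and
$l_i \leq r_i$ $(0 \leq i \leq h)$, and an $n$-element set
$J \subseteq \{0,\dots,h\}$, with the following properties.
\begin{enumerate}
\item[(a)] $l_{i-1}-2l_i+l_{i+1} \geq 0$ and $r_{i-1}-2r_i+r_{i+1} \leq -2$
for $0<i<h$.
\item[(b)] If $T = \bigcup_i [l_i,r_i]$, then $e \notin E(T)$, but
$e \in E(T \cup \{r_j+1\})$ for every $j \in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
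For $n=1$ take $h=e=1$, all $l_i=r_i=0$, and $J=\{0\}$. Given data for $n$,
we construct data for $n+1$. Fix $j_0 \in J$, powers $q>e$ and $H \geq h+3$
of $p$, and an integer $L \leq l_0$ with $L \equiv r_{j_0}+1 \pmod q$. For a
power $M \geq q$ of $p$, write
\[
L+M-1 = r_h+\sigma h+K, \qquad q \mid \sigma, \quad H^2 \leq K < H^2+qh.
\]
Replace $l_i$ and $r_i$ by $l_i+\sigma i$ and $r_i+\sigma i$. This preserves
(a), and it preserves (b) by Lemma~\ref{lem:frob}(a). As $M$ grows, $\sigma$
tends to infinity while $K$ stays bounded. Taking $M$ large, we therefore
have
\[
l_{i+1}-l_i \geq l_0-L \geq 0, \qquad r_{i+1}-r_i \geq K+2, \qquad
r_h+K = L+M-1.
\]
For $0 \leq i \leq h+H$ define
\[
l'_i = \begin{cases} L & i<H, \\ l_{i-H} & i \geq H, \end{cases}
\qquad
r'_i = \begin{cases} r_i & i \leq h, \\ r_h+K-(i-h-1)^2 & i>h. \end{cases}
\]
These sequences satisfy (a), and $r'_i > r_h$ for $i>h$. Hence
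$L \leq l'_i \leq r'_i \leq L+M-1$ for all $i$, and
\begin{equation}\label{eqn:overlap}
[l'_i,r'_i] \cap [l'_{i+H},r'_{i+H}] = [l_i,r_i], \qquad
r_i+1 \in [l'_{i+H},r'_{i+H}] \qquad (0 \leq i \leq h).
\end{equation}
Put $q'=MH$ and $\mu=M+q'$. The new data are the sequences $l'_i+\mu i$ and
$r'_i+\mu i$, the integer $e'=q'+e$, and the set $J \cup \{h+1\}$. Property
(a) is clear. To check (b), let
$T' = \{\mu i+t : 0 \leq i \leq h+H,\ t \in [l'_i,r'_i]\}$.

Let $0 \leq i \leq i' \leq h+H$ and $t,t' \in [L,L+M-1]$. Then
$\mu i+t \equiv \mu i'+t' \pmod{q'}$ if and only if $t=t'$ and
$i'-i \in \{0,H\}$. Moreover, $\mu H = q'(1+H)$ is not divisible by $pq'$. By
\eqref{eqn:overlap}, the set $D_{q'}(T')$ thus consists of the residues of
the numbers $\mu i+t$ with $0 \leq i \leq h$ and $t \in [l_i,r_i]$. Since $q$
divides $\mu$ and $q'$, this set has the same image in $\ZZ/q\ZZ$ as $T$.
Lemma~\ref{lem:frob} gives $e' \notin E(T')$.

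Now adjoin $\mu j+r'_j+1$ to $T'$. If $j \in J$, then
$\mu(j+H)+r_j+1 \in T'$ by~\eqref{eqn:overlap}, so $D_{q'}$ gains an element
congruent to $r_j+1$ modulo $q$. If $j=h+1$, the new element is
$\mu(h+1)+L+M$. It differs by $q'$ from $\mu(h+2)+L$, which is in $T'$
because $h+2<H$. So $D_{q'}$ gains an element congruent to $L$, hence to
$r_{j_0}+1$, modulo $q$. In both cases Lemma~\ref{lem:frob} shows that
$e' \in E(T' \cup \{\mu j+r'_j+1\})$.
\end{proof}

\begin{propn}\label{prop:charp}
For every $n \geq 1$ there is a homogeneous ideal $I$, generated by two
monomials and a trinomial, such that some associated prime of $R/I$ contains
$n$ variables.
\end{propn}

\begin{proof}
Take the data of Lemma~\ref{lem:rows} and a power $s>h$ of $p$. Put
$\bar e = se+s-1$ and
\[
Q = \{(i,t) \in \ZZ^2 : 0 \leq i \leq h,\ sl_i \leq t \leq sr_i+s-1\}.
\]
For $j \in J$, define $Q_j$ in the same way, with $r_j$ replaced by $r_j+1$.

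Under $Z \mapsto 1+X$, the image $W$ of $kQ$ in $k[[X]]$ is spanned by the
series
\[
X^c(1+X^s)^v, \qquad 0 \leq i \leq h, \quad i \leq c \leq i+s-1, \quad
l_i \leq v \leq r_i.
\]
Hence $W$ is the direct sum of its intersections with the spaces
$X^ck[[X^s]]$, $0 \leq c<s$. Since $h<s$, the only $c \equiv -1 \pmod s$ in
$[i,i+s-1]$ is $s-1$. So the summand for $c=s-1$ is spanned by the
$X^{s-1}(1+X^s)^v$ with $v \in T$, and $W$ has an element of order $\bar e$
if and only if $e \in E(T)$. The same reasoning applies to $Q_j$. Writing
$\pi = \pi_{\bar e}$, we obtain
\begin{equation}\label{eqn:inout}
\pi(X^{\bar e}) \notin \pi(kQ), \qquad
\pi(X^{\bar e}) \in \pi(kQ_j) \quad (j \in J).
\end{equation}

By Lemma~\ref{lem:rows}(a), for each $0 \leq j \leq h$ there are affine
functions $\phi_j$ and $\psi_j$ of $i$, with integer coefficients, such that
\[
\phi_j(j)=l_j, \quad \psi_j(j)=r_j, \qquad
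\phi_j(i) \leq l_i, \quad \psi_j(i) \geq r_i+1 \quad (i \neq j).
\]
(For $\psi_j$, take an integer slope strictly between $r_{j+1}-r_j$ and
$r_j-r_{j-1}$, omitting the undefined condition if $j=0$ or $j=h$.) Put
$\lambda_j = s\psi_j(i)+s-1-t$. Let $\LL_2$ consist of $i$, $h-i$, and all
the functions $t-s\phi_j(i)$ and $\lambda_j$. The lattice points where these
are all non-negative are those of $Q$. On $Q_j$ we have $\lambda_j \geq -s$,
and the other members of $\LL_2$ are non-negative.

Choose $t_0<t_1$ so that $\Pi = [0,\bar e+1] \times [t_0,t_1]$ contains
$(\bar e,0)$ and all the $Q_j$. Let $\LL_1$ and $\LL_3$ cut out
$[0,\bar e] \times [t_0,t_1-1]$ and $\{\bar e+1\} \times [t_0,t_1]$,
respectively. Apply Lemma~\ref{lem:realize} with $F_1=Z-1-X$, $F_2=F_3=1$ and
$C=s$, taking $b$ so large that $g = x^bX^{\bar e}$ lies in $R$. By
Lemma~\ref{lem:box},
\[
V_b = (k\Pi \cap \ker\pi)+kQ.
\]
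If the entry of $b$ at $\lambda_j$ is raised by $s$, the resulting space
contains $V_b+kQ_j$. So \eqref{eqn:inout} gives $g \notin I$ and
$x_{\lambda_j}^s g \in I$ for all $j \in J$. Any associated prime of the
non-zero submodule $R/(I:g)$ of $R/I$ contains these $n$ variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Use Proposition~\ref{prop:zero} or Proposition~\ref{prop:charp} with
$n \geq 3$. By localization and the Auslander--Buchsbaum formula, $\pd R/I$
is at least the height of any associated prime. In particular $\pd R/I>2$,
so the three generators are minimal.
\end{proof}

\section{A Binomial Example}\label{sec:binomial}

Let $k$ be arbitrary. For binomials, the elements in~\eqref{eqn:piece} are
the edges of a graph. We shall build a long cycle with $n$ detours, in which
each detour, and the stretch of the cycle that it bypasses, can be cut by a
variable of its own. The cuts are made at vertices of the Klein polygon of
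the golden ratio $\alpha = (1+\sqrt5)/2$.

For $u=(i,t)$ put $\xi(u) = \alpha i-t$ and $\eta(u) = t+i/\alpha$, so that
$\xi\eta = i^2+it-t^2$. Define $u_j=(i_j,t_j)$ by $u_0=(1,1)$ and
$u_{j+1}=(i_j+t_j,\,i_j+2t_j)$. Then $\xi(u_j)=\alpha^{-2j-1}$ and
$\eta(u_j)=\alpha^{2j+1}$. Let $d_j=2t_j-i_j$, which is positive and tends to
infinity, and let
\[
\lambda_j = \eta(u_j)\,\xi+\xi(u_j)\,\eta-2 = (2i_j+t_j)i-d_jt-2.
\]
Thus $\lambda_j=0$ is the tangent at $u_j$ to the hyperbola $\xi\eta=1$, and
\begin{equation}\label{eqn:tangent}
\lambda_j(u_{j'}) = (\alpha^{j-j'}-\alpha^{j'-j})^2.
\end{equation}
Fix $n \geq 2$ and choose $h$ with $d_h>\alpha^{2n}$. Put
$J=\{h+1,\dots,h+n\}$, $\beta=i_{h+n}$ and $\gamma=\beta+1$. Let
\[
P = \{u \in \ZZ^2 : 1 \leq i \leq \beta+\gamma,\ 0<\xi(u)<1\},
\]
and let $P'$ be the set of lattice points in the convex hull of
\begin{equation}\label{eqn:hull}
\{u_j : j \in J\} \cup
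\{u \in \ZZ^2 : 1-\beta \leq i \leq 0,\ 0 \leq \lambda_h(u)<d_h\}.
\end{equation}
Each of $P$ and $P'$ is the set of lattice points of its convex hull, and
each contains $u_j$ for $j \in J$. By a \emph{column} we mean a line on which
$i$ is a constant integer.

\begin{lemma}\label{lem:polygons}
The set $P$ has exactly one point in each column $1 \leq i \leq \beta+\gamma$.
The set $P'$ has exactly one point in each column $1-\beta \leq i \leq 0$, at
most one in each column $1 \leq i \leq \beta$, and no other points. For
$j \in J$, the function $\lambda_j$ is non-negative on $P \cup P'$ and
vanishes there only at $u_j$.
\end{lemma}

\begin{proof}
The first claim holds because $\alpha$ is irrational. The strip
$0 \leq \lambda_h<d_h$ has exactly one lattice point in each column, and it
contains $P'$ by~\eqref{eqn:tangent} and the choice of $h$. This gives the
second claim.

On $P$, both $\xi$ and $\eta$ are positive, so the integer $\xi\eta$ is at
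least $1$. The inequality of arithmetic and geometric means gives
$\lambda_j \geq 0$, with equality only at $u_j$. For $P'$, note that
$\lambda_j/d_j-\lambda_h/d_h$ is an affine function of $i$ alone.
By~\eqref{eqn:tangent} it is positive at $i_h$ and negative at $i_j>i_h$, so
it is positive for $i \leq 0$. Together with~\eqref{eqn:tangent}, this shows
that $\lambda_j$ is positive at every point of~\eqref{eqn:hull} other than
$u_j$. The same then holds on the convex hull.
\end{proof}

Choose an integer $B \geq 1$ with $|t| \leq B$ on $P \cup P'$. Let $\LL_1$
cut out the box $[1,2\beta+\gamma] \times [-B,B-1]$. Let $\LL_2$ consist of
functions cutting out the convex hull of $P$, followed by the $\lambda_j$,
$j \in J$. Define $\LL_3$ in the same way from $P'$. Let $I$ be the ideal
given by Lemma~\ref{lem:realize} for $C=1$ and
\[
F_1 = Z-1, \qquad F_2 = X^\beta-1, \qquad F_3 = X^\beta(X^\gamma-1).
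\]
It is generated by three homogeneous differences of monomials, whose
exponents do not depend on $k$. The following statement therefore proves
Theorem~\ref{thm:binomial}.

\begin{propn}
For this ideal, $\pd R/I \geq n+2$.
\end{propn}

\begin{proof}
Write $x_j$ and $y_j$ for the variables belonging to the added copies of
$\lambda_j$ in $\LL_2$ and $\LL_3$, and let
$\Sigma=\{x_j,y_j : j \in J\}$. For $S \subseteq \Sigma$, let $\epsilon_S$ be
its indicator vector and put $V(S)=V_{b-\epsilon_S}$. By
Lemmas~\ref{lem:realize} and~\ref{lem:polygons}, $V(S)$ is spanned by the
$[u]F_1$ with $u$ in the box, together with
\[
[u]F_2 \quad (u \in P \setminus \{u_j : x_j \in S\}), \qquad
[u]F_3 \quad (u \in P' \setminus \{u_j : y_j \in S\}).
\]

We first compute $W(S)=V(S)/V(\Sigma)$. All the elements above are supported
in $[1,2\beta+\gamma] \times [-B,B]$. On the span of this larger box, the
kernel of $Z \mapsto 1$ is spanned by the listed $[u]F_1$, which lie in
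$V(\Sigma)$. So we may set $Z=1$. Put
\[
G_i = X^{i+\beta}-X^i, \qquad G'_i = X^{i+\gamma}-X^i.
\]
The set $P$ contributes $G_1,\dots,G_{\beta+\gamma}$. The set $P'$
contributes $G'_1,\dots,G'_\beta$ and some of the $G'_{\beta+i}$ with
$1 \leq i \leq \beta$. The condition $x_j \in S$ removes $G_{i_j}$, and the
condition $y_j \in S$ removes $G'_{\beta+i_j}$.

View these binomials as edges on the set of exponents. Then
$G_1,\dots,G_\gamma$ and $G'_1,\dots,G'_\beta$ join each element of
$\{1,\dots,\beta+\gamma\}$ to its translate by $\beta$ modulo $\beta+\gamma$.
They form a single cycle, because $\beta$ and $\gamma$ are coprime. Each of
$G_{\gamma+1},\dots,G_{\gamma+\beta}$ attaches a new vertex to this cycle.
Hence, up to a scalar, the only linear relation among all these edges is
\[
G_1+\dots+G_\gamma = G'_1+\dots+G'_\beta.
\]
The remaining edges are given by
\[
G'_{\beta+i} = G_{\gamma+i}+G'_i-G_i \qquad (1 \leq i \leq \beta).
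\]
So the image of $V(\Sigma)$ is spanned by $G'_1,\dots,G'_\beta$ and the $G_i$
with $i \notin \{i_j : j \in J\}$. It follows that
$W(\emptyset) \cong k^J/k(1,\dots,1)$, with both $G_{i_j}$ and
$-G'_{\beta+i_j}$ corresponding to the class of the basis vector $e_j$. Thus
$W(S)$ is the image of
\[
\widetilde W(S) = \operatorname{span}_k
\{e_j : \{x_j,y_j\} \not\subseteq S\} \subseteq k^J.
\]
The kernel $N(S)$ of $\widetilde W(S) \to W(S)$ is $k(1,\dots,1)$ if $S$
contains no pair $\{x_j,y_j\}$, and is zero otherwise.

For a family of vector spaces $U(S)$ with $U(S) \subseteq U(S')$ whenever
$S' \subseteq S$, let $K(U)$ be the complex with terms
$\bigoplus_{|S|=r} U(S)$ and with the inclusions, taken with Koszul signs, as
differential. If there is a variable whose presence in $S$ never affects
$U(S)$, then $K(U)$ is the cone of an identity map and is exact. This applies
to the constant family $V(\Sigma)$, so $K(V)$ and $K(W)$ have the same
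homology. Since $n \geq 2$, it also applies to each of the $n$ coordinate
summands of $\widetilde W$, so $K(\widetilde W)$ is exact. Finally, $K(N)$ is
the tensor product of $n$ copies of a surjection $k^2 \to k$ placed in
degrees $1$ and $0$. Therefore
\[
H_{n+1}(K(V)) \cong H_{n+1}(K(W)) \cong H_n(K(N)) \cong k.
\]
But $K(V)$ is the part of degree $b+A\ZZ^2$ of the Koszul complex of $\Sigma$
with coefficients in $I$. Hence $\Tor^R_{n+1}(R/(\Sigma),I) \neq 0$, and
$\pd R/I = \pd I+1 \geq n+2$.
\end{proof}

The last computation is in the spirit of the complexes that
Tchernev~\cite{Tch} attaches to represented matroids. Here the matroid is
that of an $n$-cycle with every edge doubled.

\section{Small Supports}\label{sec:small}

The only case of Theorem~\ref{thm:main}(b) that needs an argument is the
following. The proof uses a periodic cellular resolution, in the manner of
Bayer and Sturmfels~\cite{BS}.

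\begin{propn}\label{prop:four}
If $I$ is generated by two monomials and a binomial, then $\pd R/I \leq 4$.
\end{propn}

\begin{proof}
After extending $k$ and rescaling a variable, we may write $I=I_0+(df)$.
Here $I_0$ is generated by two monomials, $d$ is a monomial, and
$f=x^{a^+}-x^{a^-}$, where $a^+$ and $a^-$ are the positive and negative
parts of a non-zero $a \in \ZZ^m$. Write $(I_0:d)=(x^\mu,x^{\mu'})$ and
$S=R/(f)$. Since $(I:d)=(I_0:d)+(f)$, and since monomials are
non-zerodivisors on $S$, there are exact sequences
\begin{gather*}
0 \to S/(x^\mu,x^{\mu'}) \to R/I \to R/(I_0+(d)) \to 0, \\
0 \to x^\mu S \cap x^{\mu'}S \to S^2 \to S \to S/(x^\mu,x^{\mu'}) \to 0.
\end{gather*}
We have $\pd_R S \leq 1$, and $\pd R/(I_0+(d)) \leq 3$ by the Taylor
resolution. So it suffices to show that $M = x^\mu S \cap x^{\mu'}S$ has
projective dimension at most $2$ over $R$.

Grade $R$ by $\ZZ^m/\ZZ a$. The monomials of degree $b+\ZZ a$ are the
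$x^{b-sa}$ with $s$ in an interval of integers. Consecutive ones are
congruent modulo $f$, so they all have the same non-zero image in $S$. Thus
$M$ has dimension one in this degree if the two intervals
\begin{equation}\label{eqn:intervals}
\{s \in \ZZ : \mu+sa \leq b\}, \qquad \{t \in \ZZ : \mu'+ta \leq b\}
\end{equation}
are both non-empty, and it is zero in this degree otherwise.

Tile $\RR^2$ by unit squares. Label the vertex $(s,t)$ by the coordinatewise
maximum $\ell(s,t)$ of $\mu+sa$ and $\mu'+ta$, and label each cell $\sigma$
by the maximum $\ell(\sigma)$ of the labels of its vertices. Translation by
$(1,1)$ adds $a$ to every label. Let $\mathbb F_r$ be the free $R$-module on
the $r$-cells modulo this translation, with $\sigma$ in degree
$\ell(\sigma)+\ZZ a$. Define
$\partial\sigma = \sum_\tau \pm x^{\ell(\sigma)-\ell(\tau)}\tau$, with the
signs of the cellular boundary. Map $\mathbb F_0$ to $S$ by sending the class
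of $(0,t)$ to $x^{\ell(0,t)}$.

In degree $b+\ZZ a$, a basis of $\mathbb F$ is formed by the elements
$x^{b-\ell(\sigma)}\sigma$, where $\sigma$ runs over the cells of the plane
with $\ell(\sigma) \leq b$. These cells make up the rectangle, possibly
degenerate or empty, spanned by the intervals~\eqref{eqn:intervals}. All its
vertices map to the same non-zero element of $S$. A non-empty rectangle is
contractible, so
$0 \to \mathbb F_2 \to \mathbb F_1 \to \mathbb F_0 \to M \to 0$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
If $I$ has at most two generators, or is a monomial ideal, then $\pd R/I$ is
at most the number of generators, hence at most $N$. Otherwise $N=4$ and
Proposition~\ref{prop:four} applies.
\end{proof}

An ideal generated by $N$ variables attains this bound. Adjoining a new
variable as a generator raises both $N$ and $\pd R/I$ by one. So we obtain
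the full answer to~\cite[Question~1]{CK}.

\begin{cor}
Over any field, the supremum of $\pd R/I$ over the homogeneous ideals with a
monomial support of size $N$ equals $N$ for $N \leq 4$ and is infinite for
$N \geq 5$. \qed
\end{cor}

We close by showing that multiplicities cannot be ignored in
Theorem~\ref{thm:main}(b).

\begin{example}\label{ex:four}
In $R=k[x_1,x_2,x_3,y_1,y_2,y_3]$, let $I=(m_1-m_2,\,m_1-m_3,\,m_4)$, where
\[
m_1=x_1x_2^3x_3^3y_1y_2y_3^2, \quad m_2=x_1^2x_2^4x_3^5, \quad
m_3=y_1^2y_2^4y_3^5, \quad m_4=x_3^6y_3^5.
\]
Write $\langle a,b,c\rangle = x_1^ax_2^bx_3^cy_1^{3-a}y_2^{7-b}y_3^{11-c}$;
this monomial is divisible by $m_4$ exactly when $c=6$. Start from
$g=\langle1,4,5\rangle$ and repeatedly exchange a factor $m_1$, $m_2$ or
$m_3$ for another. The monomials that can be reached are
\[
\langle1,4,5\rangle, \quad \langle2,5,7\rangle, \quad \langle0,1,2\rangle,
\quad \langle3,6,9\rangle, \quad \langle1,2,4\rangle.
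\]
The sum of the coefficients of these five monomials is a linear functional
that vanishes on $I$, so $g \notin I$. On the other hand, $x_3g$ and
$y_3\langle2,5,7\rangle$ are multiples of $m_4$, and modulo $I$ we have
\begin{align*}
x_1g &\equiv x_1\langle0,3,3\rangle \equiv x_1\langle1,6,6\rangle, &
y_1\langle3,6,9\rangle &\equiv y_1\langle2,3,6\rangle, \\
y_2g &\equiv y_2\langle2,7,8\rangle \equiv y_2\langle1,6,6\rangle, &
x_2\langle1,2,4\rangle &\equiv x_2\langle2,3,6\rangle.
\end{align*}
So every variable multiplies $g$ into $I$, and $\pd R/I=6$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of
polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33}
(2020), 291--309.

\bibitem{AS} K. Atkinson and A. Sharma, \emph{A partial characterization of
poised Hermite--Birkhoff interpolation problems}, SIAM J. Numer. Anal.
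\textbf{6} (1969), 230--235.

\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of
monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{BMNSSS} J. Beder, J. McCullough, L. N\'u\~nez-Betancourt,
A. Seceleanu, B. Snapp and B. Stone, \emph{Ideals with larger projective
dimension and regularity}, J. Symbolic Comput. \textbf{46} (2011),
1105--1113.

\bibitem{Bruns} W. Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie
Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra
\textbf{39} (1976), 429--439.

\bibitem{Burch} L. Burch, \emph{A note on the homology of ideals generated by
three elements in local rings}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968), 949--952.

\bibitem{CK} G. Caviglia and M. Kummini, \emph{Some ideals with large
projective dimension}, Proc. Amer. Math. Soc. \textbf{136} (2008), 505--509;
arXiv:math/0604436.

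\bibitem{CLM} G. Caviglia, Y. Liang and C. Meng, \emph{Explicit Stillman
bounds for all degrees}, arXiv:2507.19617.

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra, with a view toward
algebraic geometry}, Graduate Texts in Mathematics, vol. 150, Springer, 1995.

\bibitem{HR} C. Huneke and C. Raicu, \emph{Introduction to uniformity in
commutative algebra}, arXiv:1408.7098.

\bibitem{Kohn} P. Kohn, \emph{Ideals generated by three elements}, Proc.
Amer. Math. Soc. \textbf{35} (1972), 55--58.

\bibitem{McC} J. McCullough, \emph{A family of ideals with few generators in
low degree and large projective dimension}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 2017--2023.

\bibitem{PS} I. Peeva and B. Sturmfels, \emph{Syzygies of codimension 2
lattice ideals}, Math. Z. \textbf{229} (1998), 163--194.

\bibitem{Tch} A. Tchernev, \emph{Representations of matroids and free
resolutions for multigraded modules}, Adv. Math. \textbf{208} (2007),
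75--134.

\end{thebibliography}

\end{document}
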